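\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Z}{\mathbb Z}
\newcommand{\w}{\omega}
\newcommand{\vphi}{\varphi}
\newcommand{\KK}{\mathcal K}
\DeclareMathOperator{\cf}{cf}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Identifying uncountable free abelian groups]{A short proof that identifying uncountable free abelian groups is usually difficult}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Greenberg, Turetsky and Westrick which determines, under $V=L$, the complexity of the collection of free abelian groups of any regular uncountable size. One explicit construction yields all the lower bounds, and the appeal to fine structure is replaced by a direct argument with Skolem hulls.
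\end{abstract}

\maketitle

\section{Introduction}

Given the addition table of an uncountable abelian group, how hard is it to decide whether the group is free? We can ask whether some subset is a basis, but this quantifies over all subsets of the group. Greenberg, Turetsky and Westrick~\cite{GTW} showed that in the constructible universe, for groups of regular size, such a quantifier is unavoidable unless the size is weakly compact. Our aim is to give a simpler proof of their theorem. Its algebraic content is visible in the following classical example.

\begin{example}\label{ex:basic}
Let $y,x_0,x_1,\dots$ be independent vectors in a rational vector space. Let $z_0=y$ and $z_{n+1}=(z_n+x_n)/2$. The~$z_n$ form a basis of a free abelian group which contains every~$x_n$. The quotient of this group by the subgroup generated by the~$x_n$ is $\Z[1/2]$, which is not free.
\end{example}

We will glue many copies of this example along the vectors~$x_n$. The result is free if the copies can be made disjoint by discarding finitely many vectors from each, and we will make this depend on a given second-order statement. Throughout, we assume that $V=L$, that~$\kappa$ is a regular uncountable cardinal, and that all groups are abelian.

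\subsection*{Uncountable computability}

We follow the conventions of~\cite{GTW}. A subset of~$L_\kappa$ is \emph{$\kappa$-c.e.}\ if it is $\Sigma_1$ over~$L_\kappa$, and \emph{$\kappa$-computable} if it is~$\Delta_1$. We write~$\emptyset'$ for the complete $\kappa$-c.e.\ subset of~$\kappa$. A collection of sets $Y\subseteq\kappa$ is classified as $\Pi^0_n$, $\Sigma^1_1$ and so on by the form of its definition over $(L_\kappa,\in,Y)$, where second-order variables range over subsets of~$\kappa$. Parameters from~$L_\kappa$ are always permitted. A group with universe~$\kappa$ is identified with its addition table, coded as a subset of~$\kappa$ by G\"odel pairing.

A function $f\colon 2^\kappa\to2^\kappa$ is $\kappa$-computable if there is a $\kappa$-c.e.\ relation on $2^{<\kappa}$ such that for every~$Y$, the initial segments of~$f(Y)$ are exactly the strings related to initial segments of~$Y$. Completeness refers to reductions by such functions. For the boldface notions, both the definitions and the reductions may use a fixed subset of~$\kappa$ as an oracle.

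\subsection*{Identifying free groups}

Here is the result that we prove, \cite[Theorem~1.4]{GTW}.

\begin{theorem}[$V=L$; Greenberg, Turetsky and Westrick]\label{thm:main}
Let~$\kappa$ be regular and uncountable, and consider the collection of free abelian groups with universe~$\kappa$.
\begin{enumerate}
\item If~$\kappa$ is not weakly compact, the collection is $\mathbf\Sigma^1_1$-complete. It is $\Sigma^1_1$-complete if~$\kappa$ is a successor cardinal or the least inaccessible cardinal.
\item If~$\kappa$ is weakly compact, then within the set of groups the collection is $\mathbf\Pi^0_1$-complete, and indeed $\Pi^0_1(\emptyset')$-complete. The index set of the $\kappa$-computable free abelian groups is then $\Pi^0_2$-complete.
\end{enumerate}
\end{theorem}

We derive all the lower bounds from one statement. Let $\Phi=\forall X\,\vphi$ be a $\Pi^1_1$ formula, where~$\vphi$ is first-order, with a parameter $r\in L_\kappa$ and a predicate for a set $Y\subseteq\kappa$. (We also allow~$Y$ to be a finite tuple of sets.) For a regular uncountable $\lambda\le\kappa$, say that $\Phi(Y)$ \emph{holds at~$\lambda$} if $r\in L_\lambda$ and $(L_\lambda,Y\cap\lambda,X)\models\vphi$ for all $X\subseteq\lambda$.

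\begin{theorem}[$V=L$]\label{thm:construction}
For each $\Pi^1_1$ formula~$\Phi$ there is a function $Y\mapsto G(\Phi,Y)$, $\kappa$-computable uniformly in the parameter of~$\Phi$, whose values are groups with universe~$\kappa$, such that
\[
G(\Phi,Y)\text{ is free}\iff\Phi(Y)\text{ holds at no regular uncountable }\lambda\le\kappa .
\]
\end{theorem}

The proof in~\cite{GTW} builds groups by transfinite recursion, keeping track of which subgroups are direct summands. It has one recursion for successor cardinals, another for inaccessible cardinals, in which the filtration is repeatedly revised, and a third for the index set. We instead write down generators for a subgroup of a fixed vector space. This subgroup is $\kappa$-c.e., so it has a $\kappa$-computable copy and nothing needs to be approximated.

The proof in~\cite{GTW} also quotes a non-reflection theorem of Jensen \cite[Theorem~5.1]{Jensen}, which is part of the fine-structural proof of the square principle. We prove the non-reflection that we need in about a page (Proposition~\ref{prop:nonreflection}), from condensation and the elementary properties of the constructible hierarchy. Projecta, master codes, uniformisation and square sequences are not used.

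\subsection*{Earlier work in algebra and set theory}

Building almost free groups from non-reflecting stationary sets goes back to Gregory~\cite{Gregory} and Eklof~\cite{Eklof}. The groups of Section~\ref{sub:ladders} and the method of disjoint tails are standard; see~\cite{EM}. Our class~$E$ is a variant of Jensen's, and Proposition~\ref{prop:nonreflection} is a version of his theorem. Our proof of it keeps his idea of passing to the first level at which an ordinal becomes singular. Avoiding fine structure by means of a well-ordered family of hull operations is the idea behind Silver machines (see~\cite{BL}) and the hyperfine structure of Friedman and Koepke~\cite{FK}; compare also Magidor's treatment of covering~\cite{Magidor}. Our task is lighter than proving square, since the clubs that we produce need not cohere.

Lemma~\ref{lem:stationary} adapts \cite[Lemma~2.13]{GTW}, which in turn builds on~\cite{Jensen} and on work of Fokina, Friedman, Knight and Miller~\cite{FFKM}. The use of describability in Section~\ref{sub:describable} is also from~\cite{GTW}. Theorem~\ref{thm:main} implies that bases can be hard to compute (Corollary~\ref{cor:bases}). Greenberg, Richter, Shelah and Turetsky~\cite{GRST} extended this consequence to all regular uncountable cardinals by a direct construction.

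\section{Preliminaries}

We first relate freeness to stationary sets, and then produce the stationary sets that we need. From group theory we only quote the fact that subgroups of free abelian groups are free.

\subsection{Ladders, freeness, and clubs}\label{sub:ladders}

For each $\alpha<\kappa$ of cofinality~$\w$, let $\alpha_0<\alpha_1<\cdots$ be the $<_L$-least increasing $\w$-sequence cofinal in~$\alpha$. We call it the \emph{ladder} of~$\alpha$. A \emph{tail} of~$\alpha$ is a set $\{\alpha_n: n\ge k\}$ with $k<\w$.

Let~$W$ be the rational vector space with basis $\{x_\xi,y_\xi:\xi<\kappa\}$. As in Example~\ref{ex:basic}, let
\[
z_{\alpha,0}=y_\alpha,\qquad z_{\alpha,n+1}=\tfrac12\,(z_{\alpha,n}+x_{\alpha_n}).
\]

\begin{definition}
For a set $S\subseteq\kappa$ of ordinals of cofinality~$\w$, let $G(S)$ be the subgroup of~$W$ generated by all the~$x_\xi$ and by the $z_{\alpha,n}$ for $\alpha\in S$ and $n<\w$.
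\end{definition}

\begin{proposition}\label{prop:ladders}
Let $S\subseteq\kappa$ be a set of ordinals of cofinality~$\w$.
\begin{enumerate}
\item If $S\cap\gamma$ is nonstationary in~$\gamma$ for every $\gamma\le\kappa$ of uncountable cofinality, then $G(S)$ is free.
\item If $S\cap\lambda$ is stationary in some regular uncountable $\lambda\le\kappa$, then $G(S)$ is not free.
\end{enumerate}
\end{proposition}

\begin{proof}
For~(1), we first show by induction on $\gamma\le\kappa$ that the elements of $S\cap\gamma$ have pairwise disjoint tails. To pass from~$\gamma$ to $\gamma+1$ when $\gamma\in S$, note that the ladder of~$\gamma$ has only finitely many terms below any $\alpha<\gamma$, so the tail of each such~$\alpha$ can be shortened to avoid it. If~$\gamma$ is a limit, take a club $C\subseteq\gamma$ which contains~$0$ and is disjoint from~$S$; when $\cf\gamma=\w$, use~$0$ and a cofinal $\w$-sequence of successor ordinals. Each $\alpha\in S\cap\gamma$ lies strictly between consecutive elements $c<c'$ of~$C$. Give~$\alpha$ the tail supplied by the induction hypothesis for~$c'$, shortened to lie above~$c$.

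Now fix pairwise disjoint tails $\{\alpha_n:n\ge k_\alpha\}$ for $\alpha\in S$. We claim that
\[
B=\{z_{\alpha,n}:\alpha\in S,\ n\ge k_\alpha\}\cup\{x_\xi:\xi\text{ lies in none of these tails}\}
\]
is a basis of $G(S)$. The equations $2z_{\alpha,n+1}=z_{\alpha,n}+x_{\alpha_n}$ show that the group generated by~$B$ contains the remaining~$x_\xi$, and then the remaining $z_{\alpha,n}$. For independence, observe that for $m\ge k=k_\alpha$ the lists
\[
z_{\alpha,k},z_{\alpha,k+1},\dots,z_{\alpha,m}\qquad\text{and}\qquad z_{\alpha,k},x_{\alpha_k},\dots,x_{\alpha_{m-1}}
\]
have the same length and the same rational span. Since the tails are disjoint, it is therefore enough that $\{z_{\alpha,k_\alpha}:\alpha\in S\}\cup\{x_\xi:\xi<\kappa\}$ be independent. This holds because, modulo the rational span of the~$x_\xi$, each $z_{\alpha,k_\alpha}$ is a nonzero multiple of~$y_\alpha$.

\smallskip

For~(2), let $G_\alpha$ be generated by the~$x_\xi$ with $\xi<\alpha$ and the $z_{\xi,n}$ with $\xi\in S\cap\alpha$. The groups $G_\alpha$ for $\alpha<\lambda$ have size less than~$\lambda$, and form a continuous chain with union~$G_\lambda$. If $G(S)$ is free then~$G_\lambda$ has a basis, and for club many $\alpha<\lambda$ the group~$G_\alpha$ is generated by part of this basis. Take such an~$\alpha$ in~$S$. Then $G_\lambda/G_\alpha$ is free. But in this quotient~$y_\alpha$ is nonzero and equals $2^nz_{\alpha,n}$ for every~$n$, which is impossible.
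\end{proof}

\subsection{Hulls in the constructible hierarchy}

We use Jensen's levels~$J_\beta$, for $\beta\ge1$. The following basic properties can be found in \cite[\S\S1--2]{Jensen} or \cite[Chapter~VI]{Devlin}.

\begin{fact}\label{fact:J}
The~$J_\beta$ form a continuous increasing chain of transitive sets with union~$L$. The ordinal height of~$J_\beta$ is $\w\beta$, and $J_\lambda=L_\lambda$ for uncountable cardinals~$\lambda$. The map $\beta\mapsto J_\beta$ on~$\kappa$ is $\kappa$-computable. Further:
\begin{enumerate}
\item[(a)] $J_\beta$ is closed under pairs, products and $\Delta_0$-separation. A subset of~$J_\beta$ belongs to $J_{\beta+1}$ if and only if it is definable over~$J_\beta$ with parameters.
\item[(b)] $J_{\beta+1}$ is the union of countably many of its elements (Jensen's $S_{\w\beta+i}$, for $i<\w$).
\item[(c)] There is a well-ordering~$<_J$ of~$L$ of which each~$J_\beta$ is an initial segment. Each~$J_\beta$ is closed under the map $y\mapsto\{x:x<_Jy\}$. This map and~$<_J$ are $\Sigma_1$ over~$J_\beta$, uniformly and without parameters.
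\item[(d)] (Condensation.) Every $\Sigma_1$-elementary substructure of a level~$J_\rho$ is isomorphic to some~$J_\beta$.
\end{enumerate}
\end{fact}

For a formula $\psi(\bar x,y)$, let $h^\beta_\psi(\bar x)$ be the $<_J$-least~$y$ such that $J_\beta\models\psi(\bar x,y)$, if there is one. An \emph{$n$-term} is a term built from variables and symbols~$h_\psi$ with $\psi\in\Pi_n$. Here $\Pi_0=\Delta_0$, and formulas of lower complexity count as~$\Pi_n$. A term~$t$ defines a partial function~$t^\beta$ over~$J_\beta$. For $Z\subseteq J_\beta$, let $H^\beta_n(Z)$ be the set of values of $n$-terms at tuples from~$Z$. We need three observations.
\begin{enumerate}
\item[(H1)] A subset of~$J_\beta$ which is closed under $h^\beta_\psi$ for all $\psi\in\Pi_n$ is $\Sigma_{n+1}$-elementary in~$J_\beta$. This is the Tarski--Vaught test.
\item[(H2)] If~$\psi$ is~$\Delta_0$, then $h^\beta_\psi$ is $\Sigma_1$ over~$J_\beta$, and for $\eta<\beta$ the graph of $h^\eta_\psi$ is the part of the graph of $h^\beta_\psi$ lying in~$J_\eta$. This follows from~(c).
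\item[(H3)] Suppose that $\pi\colon J_\beta\to J_\rho$ preserves~$<_J$, $\psi$ and~$\lnot\psi$. If $h^\rho_\psi(\pi(\bar x))=\pi(y)$ then $h^\beta_\psi(\bar x)=y$. Indeed,~$y$ is a solution, and~$\pi$ would map a smaller solution to a smaller solution.
\end{enumerate}

\subsection{A class which does not reflect at singular ordinals}

Let~$\alpha$ be a limit ordinal. We call any set~$Z$ \emph{cofinal in~$\alpha$} if $Z\cap\alpha$ is unbounded in~$\alpha$. We say that~$\alpha$ is \emph{singular over~$J_\beta$} if $f[\nu^k]$ is cofinal in~$\alpha$ for some $\nu<\alpha$, some $k<\w$, and some $k$-ary partial function~$f$ definable over~$J_\beta$ with parameters. In that case~$\alpha$ is singular over all later levels as well.

\begin{definition}\label{def:E}
A level~$J_\delta$ is a \emph{witness} for a limit ordinal $\alpha\in J_\delta$ if:
\begin{enumerate}
\item[(i)] $\alpha$ is not singular over~$J_\delta$; and
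\item[(ii)] for some $p\in J_\delta$, the set of ordinals definable in~$J_\delta$ from~$p$ alone is cofinal in~$\alpha$.
\end{enumerate}
Let~$E$ be the class of ordinals which have a witness.
\end{definition}

By~(ii), every element of~$E$ has cofinality~$\w$. The definition says that countably many formulas together reach~$\alpha$, although no single formula does. This cannot happen at an ordinal~$\gamma$ of uncountable cofinality. The idea of the next proof is that the first formula which singularises~$\gamma$ does the same for club many smaller ordinals, and keeps them out of~$E$.

\begin{proposition}\label{prop:nonreflection}
If $\w<\cf\gamma<\gamma$ then $E\cap\gamma$ is nonstationary in~$\gamma$.
\end{proposition}

\begin{proof}
Call a set \emph{short} if it has the form $\nu\cup q$, where $\nu<\gamma$ and~$q$ is finite. Let $(\rho,n)$ be lexicographically least such that $H^\rho_n(\nu\cup q)$ is cofinal in~$\gamma$ for some short $\nu\cup q\subseteq J_\rho$. There is such a pair, since~$q$ may contain a cofinal map from $\cf\gamma$ to~$\gamma$. Note that $\gamma\subseteq J_\rho$. Fix~$\nu$ and~$q$, and regard~$q$ as a tuple. As $\cf\gamma>\w$, there is a single $n$-term~$t$ such that
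\[
\{t^\rho(\bar\xi,q):\bar\xi\in\nu^k\}\text{ is cofinal in }\gamma.
\]

\smallskip
\noindent\textit{Step 1: if $n=0$ then $\rho$ is a limit ordinal.}
Suppose that $n=0$ and $\rho=\eta+1$. Since $\gamma\le\w\eta+\w$ and $\cf\gamma>\w$, we have $\gamma\le\w\eta$. By~(H2), the relation $t^\rho(\bar\xi,q)=\zeta$ is defined over~$J_\rho$ by a formula $\exists w\,\theta$, with $\theta\in\Delta_0$. By~(b), write $J_\rho=\bigcup_{i<\w}u_i$ with $u_i\in J_\rho$, and let
\[
f_i=\{(\bar\xi,\zeta)\in\nu^k\times\gamma:(\exists w\in u_i)\,\theta\}.
\]
Some~$f_i$ has range cofinal in~$\gamma$. By~(a), this partial function belongs to $J_{\eta+1}$, and so is definable over~$J_\eta$. Its range is therefore contained in $H^\eta_m(\nu\cup q')$ for some~$m$ and some finite~$q'$, contrary to the minimality of~$\rho$.

\smallskip
\noindent\textit{Step 2: a union of bounded hulls.}
Let
\[
\KK=\begin{cases}
\{H^\rho_{n-1}(Z): Z\subseteq J_\rho\text{ is short}\}&\text{if }n>0,\\
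\{H^\eta_0(Z):\eta<\rho\text{ and }Z\subseteq J_\eta\text{ is short}\}&\text{if }n=0.
\end{cases}
\]
This family is directed under inclusion, and every short subset of~$J_\rho$ is contained in one of its members; for $n=0$ this uses~(H2) and Step~1. By the minimality of $(\rho,n)$, no member of~$\KK$ is cofinal in~$\gamma$.

Fix a large regular cardinal~$\mu$, and consider the models $N\prec L_\mu$ of size less than $\cf\gamma$ with $\gamma,\rho,\nu,q,\KK\in N$. Taking a continuous chain of length $\cf\gamma$ of such models, we see that the ordinals $\sup(N\cap\gamma)$ include a club of~$\gamma$. So it suffices to fix one such~$N$ and show that $\alpha=\sup(N\cap\gamma)$ is not in~$E$.

Let $U=\bigcup(\KK\cap N)$. By elementarity, $\KK\cap N$ is directed and $\alpha\cup(N\cap J_\rho)\subseteq U$. Also, if $K\in\KK\cap N$ then $\sup(K\cap\gamma)\in N\cap\gamma\subseteq\alpha$. Hence
\begin{equation}\label{eq:bounded}
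\text{no }K\in\KK\cap N\text{ is cofinal in }\alpha.
\end{equation}

If $n>0$ then~$U$ is $\Sigma_n$-elementary in~$J_\rho$, by~(H1). If $n=0$, let $\sigma=\sup(N\cap\rho)$, which is a limit ordinal. Then~$U$ is the directed union of the hulls $H^\eta_0(Z)\in\KK$ with $\eta,Z\in N$ and $\eta<\rho$, so by~(H2) and~(H1) it is $\Sigma_1$-elementary in~$J_\sigma$. In either case condensation gives an isomorphism $\pi\colon J_\beta\to U$. It is the identity on~$\alpha$, and as a map into~$J_\rho$ it preserves~$<_J$, all $\Pi_n$ formulas, and their negations.

\smallskip
\noindent\textit{Step 3: $\alpha$ is singular over $J_\beta$.}
Let $\zeta\in N\cap\gamma$. By elementarity there is some $\bar\xi\in N\cap\nu^k$ with $\zeta<t^\rho(\bar\xi,q)<\gamma$. The values of all subterms of $t^\rho(\bar\xi,q)$ lie in $N\cap J_\rho$, and so in the range of~$\pi$. The final value lies in $N\cap\gamma\subseteq\alpha$. Applying~(H3) to each subterm in turn, we get
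\[
\zeta<t^\beta(\bar\xi,\pi^{-1}(q))=t^\rho(\bar\xi,q)<\alpha.
\]
Since $\nu<\alpha$, the function $\bar\xi\mapsto t^\beta(\bar\xi,\pi^{-1}(q))$ is as required.

\smallskip
\noindent\textit{Step 4: $\alpha$ has no witness.}
Suppose that~$J_\delta$ is a witness for~$\alpha$, with parameter~$p$. By~(i) and Step~3, $\delta<\beta$. So~$J_\delta$ and~$p$ are elements of~$J_\beta$, and some $K\in\KK\cap N$ contains both $Q=\pi(J_\delta)$ and~$\pi(p)$.

Suppose that $\xi<\alpha$ is the unique solution of a formula $\chi(p,y)$ in~$J_\delta$. Whatever the complexity of~$\chi$, this is a $\Delta_0$ statement about $J_\delta$, $p$ and~$\xi$. Hence $\xi=\pi(\xi)$ is the unique solution of the $\Delta_0$ formula
\[
y\in Q\ \wedge\ \chi^Q(\pi(p),y),
\]
whose parameters lie in~$K$. As~$K$ is closed under $0$-terms, $\xi\in K$. By~(ii),~$K$ is cofinal in~$\alpha$, contradicting~\eqref{eq:bounded}.
\end{proof}

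\subsection{From second-order statements to stationary sets}

Fix a $\Pi^1_1$ formula $\Phi=\forall X\,\vphi$ with parameter $r\in L_\kappa$, and fix $Y\subseteq\kappa$.

\begin{definition}
Let $S(\Phi,Y)$ be the set of $\alpha<\kappa$ such that $r\in L_\alpha$ and, for some witness $J_\delta\in L_\kappa$ for~$\alpha$, we have $(L_\alpha,Y\cap\alpha,X)\models\vphi$ for every $X\subseteq\alpha$ in~$J_\delta$.
\end{definition}

\begin{lemma}\label{lem:stationary}
Let $\lambda\le\kappa$ be regular and uncountable. Then $S(\Phi,Y)\cap\lambda$ is stationary in~$\lambda$ if and only if $\Phi(Y)$ holds at~$\lambda$.
\end{lemma}

\begin{proof}
Write $S=S(\Phi,Y)$. If $r\notin L_\lambda$ then both sides fail, so assume that $r\in L_\lambda$. Call $M\prec L_{\lambda^+}$ \emph{suitable} if $|M|<\lambda$, the sets $\lambda$, $r$ and $Y\cap\lambda$ belong to~$M$, and $\alpha=M\cap\lambda$ is an ordinal. Such a model collapses to some~$J_\beta$ with $\beta<\lambda$. The collapse sends~$\lambda$ to~$\alpha$, $L_\lambda$ to~$L_\alpha$, and each $X\subseteq\lambda$ in~$M$ to $X\cap\alpha$. It fixes~$r$, since $M\cap L_\lambda$ is transitive. So $r\in L_\alpha$, and for all $X\subseteq\lambda$ in~$M$,
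\begin{equation}\label{eq:collapse}
(L_\lambda,Y\cap\lambda,X)\models\vphi\iff(L_\alpha,Y\cap\alpha,X\cap\alpha)\models\vphi.
\end{equation}
Since~$\lambda$ is not singular over $L_{\lambda^+}$, elementarity, applied to one formula at a time, shows that~$\alpha$ is not singular over~$J_\beta$.

\smallskip

Suppose that $\Phi(Y)$ holds at~$\lambda$, and let $C\subseteq\lambda$ be a club. Let~$D$ be the countable set of ordinals below~$\lambda$ definable in $L_{\lambda^+}$ from $p=(\lambda,r,Y\cap\lambda,C)$, and let $\alpha=\sup D$. Since~$D$ is closed under passing to the next element of~$C$, the ordinal~$\alpha$ is a limit point of~$C$, and $D\subseteq\alpha$.

Let $M\prec L_{\lambda^+}$ consist of the sets definable from~$p$ and ordinals below~$\alpha$. Any $\zeta\in M\cap\lambda$ lies in $f[\nu^k]$ for some $\nu\in D$ and some function~$f$ definable from~$p$. Then $\zeta\le\sup(f[\nu^k]\cap\lambda)$, and this supremum is in~$D$ by the regularity of~$\lambda$. Thus $M\cap\lambda=\alpha$, and~$M$ is suitable. Its collapse~$J_\beta$ is a witness for~$\alpha$, as the elements of~$D$ are definable there from the image of~$p$. By~\eqref{eq:collapse}, $\alpha\in S\cap C$.

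\smallskip

Suppose instead that $(L_\lambda,Y\cap\lambda,X)\models\lnot\vphi$ for some $X\subseteq\lambda$. Club many $\alpha<\lambda$ have the form $M\cap\lambda$ for a suitable~$M$ with $X\in M$. Take such~$\alpha$ and~$M$, let~$J_\beta$ be the collapse of~$M$, and let~$J_\delta$ be any witness for~$\alpha$. The structure~$J_\beta$ is a model of ZFC without the power set axiom, in which~$\alpha$ is regular and uncountable. If $\delta<\beta$, it could form the countable cofinal set of Definition~\ref{def:E}(ii) and see that it is countable, which is impossible. So $\beta\le\delta$, and $X\cap\alpha\in J_\delta$. By~\eqref{eq:collapse}, $\alpha\notin S$.
\end{proof}

\section{Identifying free groups}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Let $S=S(\Phi,Y)$, which is a subset of~$E$. If $\Phi(Y)$ holds at some regular uncountable $\lambda\le\kappa$, then $G(S)$ is not free, by Lemma~\ref{lem:stationary} and Proposition~\ref{prop:ladders}(2). Otherwise $S\cap\gamma$ is nonstationary in every $\gamma\le\kappa$ of uncountable cofinality: by Lemma~\ref{lem:stationary} if~$\gamma$ is regular, and by Proposition~\ref{prop:nonreflection} if it is singular. Then $G(S)$ is free by Proposition~\ref{prop:ladders}(1).

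It remains to compute a copy of $G(S)$. The set~$S$ is $\Sigma_1$ over $(L_\kappa,Y)$, uniformly in~$Y$ and~$r$: we search for~$J_\delta$, and the remaining conditions only involve satisfaction in structures which belong to~$L_\kappa$. The ladder of any $\alpha\in S$ is also found by a search. So $G(S)$ is a uniformly $\Sigma_1$ subset of the $\kappa$-computable space~$W$, and it has size~$\kappa$. Run through the possible witnesses to membership in $<_L$-order, listing each element of $G(S)$ when it first appears. This gives a bijection $e\colon\kappa\to G(S)$ which is uniformly computable from~$Y$. Define $G(\Phi,Y)$ on~$\kappa$ by
\[
a+b=c\iff e(a)+e(b)=e(c).
\]
As~$\kappa$ is regular, each bounded part of this table is computed from a bounded part of~$Y$. So $Y\mapsto G(\Phi,Y)$ is $\kappa$-computable, uniformly in~$r$.
\end{proof}

\subsection{The successor and inaccessible cases}\label{sub:describable}

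We use the Hanf--Scott theorem that weak compactness is equivalent to $\Pi^1_1$-indescribability; see \cite[\S6]{Kanamori}. For inaccessible~$\lambda$ we have $V_\lambda=L_\lambda$, and~$<_L$ gives a uniformly definable bijection between this set and~$\lambda$. So the theorem takes the following form.

\begin{fact}\label{fact:HS}
An inaccessible cardinal~$\kappa$ is weakly compact if and only if, for every $B\subseteq\kappa$, every $\Pi^1_1$ statement $\Psi(B)$ which holds at~$\kappa$ also holds at some inaccessible $\lambda<\kappa$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Having a basis is a $\Sigma^1_1$ property. For hardness, we first find a $\Pi^1_1$ statement $\Psi(B)$ which holds at~$\kappa$ and at no smaller regular uncountable cardinal.
\begin{itemize}
\item If $\kappa=\mu^+$, take ``$\mu=\mu$'', with parameter~$\mu$, and $B=\emptyset$.
\item If~$\kappa$ is the least inaccessible, take ``there is no largest cardinal'', and $B=\emptyset$. By GCH, this holds at a regular uncountable~$\lambda$ exactly when~$\lambda$ is inaccessible.
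\item Otherwise~$\kappa$ is inaccessible and not weakly compact. Take a statement and a set~$B$ for which the reflection in Fact~\ref{fact:HS} fails, and add the conjunct ``there is no largest cardinal''.
\end{itemize}

Now let $A\subseteq\kappa$ be any oracle, and let $R\subseteq2^\kappa$ be $\Sigma^1_1(A)$, with complement defined by the $\Pi^1_1$ formula $\Theta(Y,A)$. Let~$\Phi$ be $\Theta(Y,A)\wedge\Psi(B)$, written in $\Pi^1_1$ form. It never holds below~$\kappa$, and it holds at~$\kappa$ exactly when $Y\notin R$. By Theorem~\ref{thm:construction},
\[
Y\in R\iff G(\Phi,(Y,A,B))\text{ is free}.
\]
So freeness is $\Sigma^1_1(A)$-complete for every~$A$ which computes~$B$. In the first two cases this includes $A=\emptyset$.
\end{proof}

\subsection{The weakly compact case}

The upper bounds rest on a familiar compactness property, which \cite{GTW} credits to Mekler. For the lower bounds we apply Theorem~\ref{thm:construction} to statements which persist upwards.

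\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let~$G$ be a group with universe~$\kappa$. The statement ``$G$ is a group on the ordinals, and no set of ordinals is a basis of~$G$'' is~$\Pi^1_1$. So by Fact~\ref{fact:HS}, if~$G$ is not free then its restriction to some $\lambda<\kappa$ is a non-free subgroup. Thus
\[
G\text{ is free}\iff\text{every subgroup }H\in L_\kappa\text{ of }G\text{ has a basis in }L_\kappa.
\]
The existence of a basis of~$H$ in~$L_\kappa$ is a $\Sigma_1$ condition, so it is equivalent to $g(H)\in\emptyset'$ for a fixed $\kappa$-computable function~$g$. Hence freeness is $\Pi^0_1(\emptyset')$ within the set of groups.

Being an index of a total abelian group operation is $\Pi^0_2$: it amounts to totality, associativity, commutativity and the solvability of all equations $a+x=b$. For such an index, ``$H$ is not a subgroup of~$G$'' is~$\Sigma_1$. So the displayed equivalence also shows that the index set is~$\Pi^0_2$.

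\smallskip

For hardness, let $A\subseteq\kappa$, and suppose that $Y\in R$ if and only if $(L_\kappa,Y,A)\models\forall x\,\theta$, where~$\theta$ is~$\Delta_0$. Let~$\Phi$ be $\exists x\,\lnot\theta$. If this holds at some $\lambda\le\kappa$ then it holds at~$\kappa$. So $G(\Phi,(Y,A))$ is free if and only if $Y\in R$. This proves $\Pi^0_1(A)$-hardness for every~$A$, in particular for $A=\emptyset'$.

Finally, let $P=\{a<\kappa:L_\kappa\models\forall x\,\exists y\,\theta(a,x,y)\}$, where~$\theta$ is~$\Delta_0$. Let~$\Phi_a$ be $\exists x\,\forall y\,\lnot\theta(a,x,y)$. Since $L_\lambda\prec_{\Sigma_1}L_\kappa$ for every uncountable cardinal $\lambda\le\kappa$, if~$\Phi_a$ holds at some $\lambda\le\kappa$ then it holds at~$\kappa$. So $G(\Phi_a,\emptyset)$ is free if and only if $a\in P$. By uniformity in the parameter, an index for this group can be computed from~$a$.
\end{proof}

\subsection{The complexity of bases}

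We end by recalling how the statement about bases \cite[Corollary~1.5]{GTW} follows.

\begin{corollary}[$V=L$]\label{cor:bases}
Let~$\kappa$ be a successor cardinal or the least inaccessible cardinal, and let $D\subseteq\kappa$ be~$\Delta^1_1$. Then some $\kappa$-computable free abelian group has no $D$-computable basis.
\end{corollary}

\begin{proof}
Diagonalising against a universal $\Sigma^1_1$ set gives a set $P\subseteq\kappa$ which is $\Sigma^1_1$ but not~$\Pi^1_1$. The proof of Theorem~\ref{thm:main}(1), with~$a$ as a parameter, gives uniformly $\kappa$-computable groups~$G_a$ such that~$G_a$ is free exactly when $a\in P$. If each free~$G_a$ had a $D$-computable basis, then by quantifying over indices we could define~$P$ by a first-order formula $\chi(a,D)$. The condition $Z=D$ is $\Sigma^1_1$ in~$Z$, because~$D$ is $\Delta^1_1$ and the class $\Sigma^1_1$ is closed under quantification over~$\kappa$. Then $\exists Z\,(Z=D\wedge\lnot\chi(a,Z))$ would be a $\Sigma^1_1$ definition of the complement of~$P$, a contradiction.
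\end{proof}

\end{document}
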